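\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathbf{MU}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}

\title[Completion and local cohomology from the Gysin sequence]
{The completion and local cohomology theorems for complex cobordism
from the Gysin sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the completion and local cohomology theorems
for equivariant $\m$-modules, for every compact Lie group $G$. The generators
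of the ideal are the coefficients of one Euler class over a projective space.
The theorems then follow from the Gysin sequences of the Stiefel manifolds of
a faithful representation.
\end{abstract}

\maketitle
\tableofcontents

\section{Overview}

\subsection{Introduction}

Let $G$ be a compact Lie group and let $J_G$ be the augmentation ideal of the
equivariant complex cobordism ring $\m_G^*$. The completion theorem says that
making a $G$-action free has the effect, in cohomology, of a derived
completion at $J_G$. The local cohomology theorem is its companion in
homology. Their models in $K$-theory are due to Atiyah and Segal \cite{AS} and
to Greenlees \cite{Gre}.

For cobordism, L\"offler treated abelian groups \cite{Lof}. In general one has
to find finitely many elements of $J_G$ that can stand in for the whole ideal,
in a ring about which little is known. Greenlees and May \cite{GM97} did this
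for finite extensions of tori with multiplicative norm maps, and concluded by
induction over closed subgroups. La Vecchia \cite{LaV} proved their conjecture
that the theorems hold for all $G$. He obtains the elements from Schwede's
splitting of global functors at the unitary groups \cite{Sch22}, and then uses
the same induction.

The simplest earlier proof that we know is Schwede's \cite{Sch24}. It defines
Chern classes as transfers from $U(k)\times U(n-k)$ to $U(n)$, and computes
their restrictions by working out a double coset formula for these groups. It
finishes with geometric fixed points, using that they are monoidal and that
they jointly detect equivalences.

We replace both halves of this argument. Let $V$ be a faithful unitary
representation of dimension $n$, let $L$ be the hyperplane bundle on
$\CP^{n-1}$ with trivial $G$-action, and put $t=e(L)$. We define the elements
by
\[
e(V\otimes L)=x_0+x_1t+\dots+x_{n-1}t^{n-1}.
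\]
Wherever $V$ splits as $\C^k\oplus\xi$, this polynomial acquires a factor
$t^k$, and $x_k$ becomes the Euler class of $\xi$. Such a splitting exists
over the manifold of $k$-frames in $V$, and the sphere bundle of $\xi$ is the
manifold of $(k+1)$-frames. So $n$ Gysin sequences lead from the $n$-frames,
where $G$ acts freely, down to a point. This proves La Vecchia's theorem.

\begin{thm}\label{main}
Let $G$ be a compact Lie group with a faithful unitary representation $V$ of
dimension $n$. The ideal $I_V=(x_0,\dots,x_{n-1})$ is contained in $J_G$, and
for every based $G$-space $X$ there are strongly convergent spectral sequences
\begin{align*}
H^*_{I_V}(\m^G_*(X))&\Longrightarrow \m^G_*(EG_+\wedge X),\\
H_*^{I_V}(\m_G^*(X))&\Longrightarrow \m_G^*(EG_+\wedge X).
\end{align*}
The local cohomology and local homology groups vanish in degrees above $n$.
\end{thm}

The stronger statement, for all module spectra and all finitely generated
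ideals between $I_V$ and $J_G$, is Theorem~\ref{modules}.

\begin{rem}
The proof takes place within the single group $G$. It uses no norms,
transfers, double coset formulas, global splittings, geometric fixed points or
induction over subgroups. Besides the ring structure of $\m$, it needs only
the Thom classes of vector bundles, which come with the definition of the
theory. The ideal $I_V$ turns out to be the one used in \cite{LaV} and
\cite{Sch24}; see Remark~\ref{compare}.
\end{rem}

\subsection{Organization}
Section~\ref{facts} fixes notation and states the standard facts that we use.
Section~\ref{classical} recalls, with proofs, the formal constructions needed
to state the theorems. The new argument consists of Lemma~\ref{key} in
Section~\ref{twisted} and Proposition~\ref{vanishing} in Section~\ref{result}.

\subsection{Acknowledgment}
The theorems are those of Greenlees--May and La Vecchia, and
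Section~\ref{classical} follows \cite{GM92,GM97}. The idea of extending the
Euler classes of summands of $V$ to elements of $\m_G^*$ is La Vecchia's, and
the use of Chern classes for this purpose is Schwede's. Reading characteristic
classes off $e(V\otimes L)$ is a classical device, found in work of
Grothendieck \cite{Gro} and Quillen \cite{Qui}. So is the use of iterated
sphere bundles \cite{Bor}, \cite[\S14]{MS}. For $G=U(n)$ their Gysin sequences
are the ones behind the regularity results of \cite{Sch22,Sch24}. Our
contribution is to combine these two devices into a proof of the completion
theorem.

\section{Notations, Conventions and Facts}\label{facts}

\subsection{Spaces}
Throughout, $G$ is a compact Lie group, subgroups are closed, and $B$ denotes
a closed smooth $G$-manifold. Such a manifold has the structure of a finite
$G$-CW complex \cite{Ill}. We write $\tilde EG$ for the cofibre of
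$EG_+\to S^0$; its underlying space is contractible. Vector bundles are
complex, and pullbacks along projections are omitted from the notation. The
action of $G$ on $\C^k$ is always trivial.

\subsection{Algebra}\label{algebra}
Let $A$ be a graded commutative ring and $I=(a_1,\dots,a_m)$ an ideal with
homogeneous generators. In all constructions below, a generator of odd degree
is to be replaced by its square. Consider the complexes
\[
K^\bullet=\bigotimes_{j=1}^m\bigl(A\to A[1/a_j]\bigr),\qquad
\tilde K^\bullet=\bigotimes_{j=1}^m\bigl(A\oplus A[y_j]\to A[y_j]\bigr).
\]
Each factor lies in cohomological degrees $0$ and $1$, and the last map is
$(b,f)\mapsto b+(1-a_jy_j)f$. The local cohomology and local homology of a
graded module $Q$ are defined as in \cite{GM92}:
\[
H^s_I(Q)=H^s(K^\bullet\otimes_AQ),\qquad
H_s^I(Q)=H_s(\Hom_A(\tilde K^\bullet,Q)).
\]
They vanish unless $0\le s\le m$. The assignments $(b,f)\mapsto b$ and
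$y_j\mapsto1/a_j$ give a quasi-isomorphism $\tilde K^\bullet\to K^\bullet$ of
bounded complexes of flat modules. Hence $\tilde K^\bullet\otimes_AQ$ also
computes $H^*_I(Q)$.

\subsection{Spectra}
We write $\m$ for tom Dieck's $G$-spectrum of homotopical complex bordism
\cite{tD}, in a model that is a commutative ring $G$-spectrum (\cite{GM97},
\cite[Example 6.1.53]{Sch18}). A \emph{module} is an $\m$-module $G$-spectrum.
All constructions are derived, and homology and cohomology are reduced. A
module $M$ is \emph{contractible} if $M_G^*(G/H_+)=\pi^H_{-*}M$ is zero for
all $H\le G$, and \emph{nonequivariantly contractible} if this holds for
$H=1$. The augmentation ideal is
\[
J_G=\ker\bigl(\m_G^*\to\m_G^*(G_+)=\m^*\bigr).
\]
A nonequivariant equivalence of $G$-spectra becomes an equivalence after
smashing with $EG_+$ \cite[II.2]{LMS}.

For homogeneous $a\in\m_G^*$, let $M[1/a]$ be the telescope of multiplication
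by $a$ on $M$. Since $B$ is a finite complex,
\begin{equation}\label{telescope}
M[1/a]_G^*(B_+)=M_G^*(B_+)[1/a].
\end{equation}

\subsection{Equivariant Complex Cobordism}
A $G$-vector bundle $\xi$ of rank $r$ over $B$ has a Thom class
$u(\xi)\in\m_G^{2r}(\mathrm{Th}\,\xi)$, represented by its classifying map
\cite[\S1]{tD}. Thom classes are natural and multiplicative, and $u(\C)$ is
the double suspension of $1$. Over an orbit $G/H$ with fibre $W$, the Thom
class induces an $H$-equivalence $\m\wedge S^W\simeq\Sigma^{2r}\m$ of modules.
The Euler class $e(\xi)\in\m_G^{2r}(B_+)$ is the restriction of $u(\xi)$ to
the zero section. It is natural, and
\[
e(\xi\oplus\eta)=e(\xi)e(\eta),\qquad e(\C)=0.
\]
We use two standard consequences.

\subsubsection{The Gysin sequence}
Let $N$ be a module. Multiplication by $u(\xi)$ is an isomorphism
$N_G^{*-2r}(B_+)\to N_G^*(\mathrm{Th}\,\xi)$: this holds over orbits, and
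hence over $B$ by induction on cells. The cofibre sequence
$S(\xi)_+\to B_+\to\mathrm{Th}\,\xi$ therefore gives an exact sequence
\begin{equation}\label{gysin}
N_G^{*-1}(S(\xi)_+)\longrightarrow N_G^{*-2r}(B_+)
\xrightarrow{\ e(\xi)\ }N_G^*(B_+)\longrightarrow N_G^*(S(\xi)_+).
\end{equation}

\subsubsection{Projective space}
Let $L$ be the hyperplane bundle on $\CP^{n-1}$, with $G$ acting trivially on
both, and let $t=e(L)$. Then
\begin{equation}\label{projective}
\m_G^*((B\times\CP^{n-1})_+)=\m_G^*(B_+)[t]/(t^n).
\end{equation}
This is a nonequivariant calculation. Indeed,
$h^*(Y)=\m_G^*((B\times Y)_+)$ is a multiplicative cohomology theory of
ordinary spaces $Y$. The class $e(L)$ vanishes on a point. On $\CP^1=S^2$ it
is the suspension of $1$, because there $L$ has a section with a single
transverse zero. For any such theory and class, the Atiyah--Hirzebruch
spectral sequence collapses and gives $h^*(\CP^{n-1})=h^*[t]/(t^n)$
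\cite[Part II, Lemma 2.5]{Ada}.

\section{Classical Statement}\label{classical}

In this section $I=(a_1,\dots,a_m)$ is an ideal of $A=\m_G^*$ with homogeneous
generators, and $M$ is a module.

\begin{constr}
Let $K(a)$ be the fibre of $\m\to\m[1/a]$, and put
\begin{gather*}
K(I)=K(a_1)\wedge_{\m}\dots\wedge_{\m}K(a_m),\\
\Gamma_IM=K(I)\wedge_{\m}M,\qquad M^\wedge_I=\map_{\m}(K(I),M).
\end{gather*}
\end{constr}

\begin{lem}\label{torsion}
Every element of $(\Gamma_IM)_G^*(B_+)$ is killed by a power of $I$.
\end{lem}

\begin{proof}
The module $(\Gamma_IM)[1/a_j]$ has the contractible module $K(a_j)[1/a_j]$ as
a smash factor. By \eqref{telescope}, every element is killed by a power of
each $a_j$, and so by a power of $I$.
\end{proof}

\begin{lem}\label{ss}
There are strongly convergent spectral sequences
\[
H^s_I(\pi_*^GM)_q\Longrightarrow\pi^G_{q-s}(\Gamma_IM),\qquad
H_s^I(\pi_*^GM)_q\Longrightarrow\pi^G_{q+s}(M^\wedge_I).
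\]
\end{lem}

\begin{proof}
Call a module free if it is a wedge of integer suspensions of $\m$. By the
definition of a telescope, $K(a_j)$ is the fibre of a map of free modules that
realizes the $j$th factor of $\tilde K^\bullet$. Hence $K(I)$ has a finite
filtration with quotients $\Sigma^{-s}F^s$ for $0\le s\le m$, where $F^s$ is
free and $\pi_*^GF^\bullet=\tilde K^\bullet$ as a complex. Apply
$-\wedge_{\m}M$ and $\map_{\m}(-,M)$. The resulting finite filtrations have
spectral sequences with first pages $\tilde K^\bullet\otimes_A\pi_*^GM$ and
$\Hom_A(\tilde K^\bullet,\pi_*^GM)$. Section~\ref{algebra} identifies the
second pages.
\end{proof}

\begin{constr}\label{kappa}
Suppose that $I\subset J_G$. The canonical map $K(I)\to\m$ is a composite of
$m$ maps with cofibres of the form $M'[1/a_j]$. These are nonequivariantly
contractible by \eqref{telescope} for $B=G$, since $a_j$ restricts to zero in
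$\m^*$. So the left-hand map in
\[
EG_+\wedge\m\xleftarrow{\ \simeq\ }EG_+\wedge K(I)\longrightarrow K(I)
\]
is an equivalence, and we obtain a map of modules
$\kappa\colon EG_+\wedge\m\to K(I)$.
\end{constr}

The completion theorem, as formulated in \cite{GM97}, asserts that $\kappa$ is
an equivalence once $I\subset J_G$ is large enough.

\section{The Twisted Euler Class}\label{twisted}

Fix a faithful unitary representation $V$ of $G$ of dimension $n$. We assume
$n\ge1$, since otherwise $G=1$ and there is nothing to prove.

\begin{constr}
By \eqref{projective} for $B$ a point, there are unique elements
$x_i\in\m_G^{2(n-i)}$ such that the $G$-vector bundle $V\otimes L$ over
$\CP^{n-1}$ has Euler class
\[
e(V\otimes L)=x_0+x_1t+\dots+x_{n-1}t^{n-1}.
\]
We set $I_V=(x_0,\dots,x_{n-1})$.
\end{constr}

\begin{lem}\label{key}
Suppose that $B\times V\cong\C^k\oplus\xi$ as $G$-vector bundles over $B$.
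Then the map $\m_G^*\to\m_G^*(B_+)$ sends $x_0,\dots,x_{k-1}$ to zero and, if
$k<n$, sends $x_k$ to $e(\xi)$.
\end{lem}

\begin{proof}
Over $B\times\CP^{n-1}$ we have
$V\otimes L\cong L^{\oplus k}\oplus(\xi\otimes L)$. Taking Euler classes gives
\[
x_0+x_1t+\dots+x_{n-1}t^{n-1}=t^k\cdot e(\xi\otimes L)
\quad\text{in }\m_G^*(B_+)[t]/(t^n).
\]
Restriction to a point of $\CP^{n-1}$ sends $t$ to $0$ and $\xi\otimes L$ to
$\xi$, so the constant term of $e(\xi\otimes L)$ is $e(\xi)$. Now compare
coefficients.
\end{proof}

\begin{cor}\label{augmentation}
The ideal $I_V$ is contained in $J_G$.
\end{cor}

\begin{proof}
Over the free orbit $B=G$ we have $G\times V\cong G\times\C^n$. Apply
Lemma~\ref{key} with $k=n$.
\end{proof}

\section{The Main Result}\label{result}

\begin{prop}\label{vanishing}
Let $N$ be a nonequivariantly contractible module. Suppose that, for every
closed $G$-manifold $B$, each element of $N_G^*(B_+)$ is killed by a power of
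$I_V$. Then $N$ is contractible.
\end{prop}

\begin{proof}
Let $\St_k$ be the $G$-manifold of orthonormal $k$-frames in $V$. Fix a
subgroup $H$ and put $B_k=G/H\times\St_k$. We show that $N_G^*((B_k)_+)=0$ by
descending induction on $k$. The case $k=0$ says that $\pi^H_*N=0$, as
required.

Since $V$ is faithful, $G$ acts freely on $B_n$. Thus $B_n$ is built from
finitely many cells $G\times D^j$, and $N_G^*((B_n)_+)=0$ because
$N_G^*(G_+)=0$.

Let $k<n$ and assume that $N_G^*((B_{k+1})_+)=0$. The vectors of the frame are
$k$ orthonormal equivariant sections of $B_k\times V$. Writing $\xi$ for their
orthogonal complement, we have
\[
B_k\times V\cong\C^k\oplus\xi,\qquad S(\xi)=B_{k+1}.
\]
By Lemma~\ref{key}, $e(\xi)$ is the image of $x_k$. The Gysin sequence
\eqref{gysin} then shows that $x_k$ acts bijectively on $N_G^*((B_k)_+)$. Each
element of this group is killed by a power of $x_k$, so the group is zero.
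\end{proof}

\begin{thm}\label{modules}
Let $I$ be a finitely generated homogeneous ideal with
$I_V\subset I\subset J_G$. Then $\kappa\colon EG_+\wedge\m\to K(I)$ is an
equivalence. Consequently, for every module $M$ it induces equivalences
\[
EG_+\wedge M\xrightarrow{\ \simeq\ }\Gamma_IM,\qquad
M^\wedge_I\xrightarrow{\ \simeq\ }\map(EG_+,M).
\]
\end{thm}

\begin{proof}
By Construction~\ref{kappa}, the cofibre of $\kappa$ is
\[
N=\tilde EG\wedge K(I)=\Gamma_I(\tilde EG\wedge\m).
\]
It is nonequivariantly contractible because $\tilde EG$ is. By
Lemma~\ref{torsion} it satisfies the other hypothesis of
Proposition~\ref{vanishing}, so it is contractible. For the last assertion,
apply $-\wedge_{\m}M$ and $\map_{\m}(-,M)$ to $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{augmentation} we may take $I=I_V$ in Theorem~\ref{modules}.
For $M=\m\wedge X$ we obtain
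\[
\pi_*^GM=\m_*^G(X),\qquad\pi_*^G(\Gamma_IM)=\m_*^G(EG_+\wedge X),
\]
and for $M=\map(X,\m)$ we obtain
\[
\pi_{-*}^GM=\m^*_G(X),\qquad\pi_{-*}^G(M_I^\wedge)=\m^*_G(EG_+\wedge X).
\]
Lemma~\ref{ss} gives the two spectral sequences. The vanishing above degree
$n$ holds because $I_V$ has $n$ generators.
\end{proof}

\begin{rem}\label{compare}
We close by comparing $I_V$ with the ideals of earlier work. Nothing above
depends on this remark.

For $H\ne1$, write $V=V^H\oplus W$ as an $H$-representation. Then $W\ne0$ and
$W^H=0$. Lemma~\ref{key} for $B=G/H$ and $k=\dim V^H$ gives
$\res^G_Hx_k=e(W)$. So $I_V$ is sufficiently large in the sense of
\cite[Definition 2.4]{GM97}.

Next let $\nu_j$ be the standard representation of $U(j)$, and take $G=U(n)$
and $V=\nu_n$. For $1\le j\le n$, the element $x_{n-j}$ restricts to
$e(\nu_j)\in\m^*_{U(j)}$, which generates the kernel of
$\res^{U(j)}_{U(j-1)}$ by \eqref{gysin}. Schwede proved that
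$\res^{U(n)}_{U(j)}$ is surjective \cite[Theorem 1.4]{Sch22}. It follows that
\[
\ker\res^{U(n)}_{U(j-1)}=(x_{n-j})+\ker\res^{U(n)}_{U(j)},
\]
and hence $J_{U(n)}=I_{\nu_n}$. The elements $x_i$ are compatible with
restriction. So for any $G\le U(n)$, the ideal $I_V$ is generated by
$\res^{U(n)}_GJ_{U(n)}$. This is the ideal of \cite{LaV}. It is also the ideal
of \cite{Sch24}, whose Chern classes generate $J_{U(n)}$ by the main theorem
of that paper.
\end{rem}

\end{document}
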